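\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\ed}{\stackrel{\text{def}}{=}}
\newcommand{\rs}{r_n^{\sigma}}
\newcommand{\rnat}{r_n^{\mathrm{nat}}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\poi}{poi}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Sharp Competitive Distribution Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distribution over $k$ symbols is to be learned in KL divergence from $n$
samples. Orlitsky and Suresh proposed judging an estimator by its regret
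relative to two oracles. The first knows the distribution up to a relabeling of
the symbols. The second knows it exactly, but must treat equally frequent
symbols alike. The best possible regrets were known only up to logarithmic
factors, and for the first oracle the best upper bound was
$O(\min(k/n,n^{-2/3})\log^{14}(nk))$.

We remove all logarithmic factors, from both the upper and the lower bounds.
Relative to the first oracle the regret is $\Theta(\min(k/n,n^{-2/3}))$ for all
$n$ and all $k\ge2$. Relative to the second we also find the leading constant,
for every alphabet size. In particular, this regret is $(1+o(1))/(2\sqrt n)$
whenever $k\ge2\sqrt n$. For large alphabets one linear-time estimator, a
piecewise cubic smoothing of Good--Turing, attains both bounds.
\end{abstract}

\section{Introduction}
\subsection{Background}
Let $\Delta_k$ be the set of distributions over $[k]=\{1,\ldots,k\}$, where
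$k\ge2$, and let $X^n$ consist of $n$ independent draws from an unknown
$p\in\Delta_k$. An \emph{estimator} $q$ maps each sample $x^n$ to a
distribution $q_{x^n}\in\Delta_k$. Its loss at $p$ is
\[
r_n(q,p)\ed\EE\,D(p\|q_{X^n}),
\qquad\text{where}\qquad
D(p\|q)\ed\sum_i p_i\log\frac{p_i}{q_i}
\]
and logarithms are natural. For a collection $P\subseteq\Delta_k$ put
\[
r_n(q,P)\ed\max_{p\in P}r_n(q,p),
\qquad
r_n(P)\ed\min_q r_n(q,P).
\]
\citet{BS04} proved that for every fixed $k$, as $n\to\infty$,
\begin{equation}
\label{eq:BS}
r_n(\Delta_k)=(1+o(1))\frac{k-1}{2n}.
\end{equation}
For fixed $n$, on the other hand, $r_n(\Delta_k)$ tends to infinity with $k$.
The min-max loss therefore says little about large alphabets.

\subsection{Prior work}
\citet{OS15a} obtained guarantees that hold for all alphabet sizes by comparing
the estimator with a \emph{permutation oracle} and with a \emph{natural oracle},
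both defined in Section~\ref{sec:formulation}. Their main theorem, which builds
on the estimator of \citet{AJOS13}, bounds both regrets by
$\tilde O(\min(k/n,n^{-1/2}))$, where the tilde hides logarithmic factors. Up to
such factors this is tight for the natural oracle. For the permutation oracle,
\citet{OS15b} proved the lower bound $\tilde\Omega(\min(k/n,n^{-2/3}))$.
\citet{HO19} gave an instance-dependent bound for the natural oracle, governed up
to logarithmic factors by the number of distinct multiplicities in the sample.
\citet{VV16} studied a related problem for $\ell_1$ loss.

The closest work to ours is that of \citet{HNSW25}, who found the right exponent
for the permutation oracle. With a Poisson number of samples, they showed that an
estimator based on nonparametric maximum likelihood has regret
\begin{equation}
\label{eq:HNSW}
O\left(\min\left(\frac kn,\frac1{n^{2/3}}\right)\log^{14}(nk)\right).
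\end{equation}
They also showed that switching from Good--Turing to empirical frequencies at a
threshold cannot achieve this exponent. Their upper bound passes through a
comparison of the permutation oracle with the best separable rule, a question
from compound decision theory studied by \citet{GR09}, \citet{HN24} and
\citet{LH25}. We avoid that comparison, and show instead that the permutation
oracle is itself a smooth function of the multiplicity.

Smoothing the Good--Turing estimator is an old idea, due to \citet{Good53}. The
quadratic criterion that we use for it is a weighted version of one that
\citet{JPTW23} minimized over monotone functions in Poisson empirical Bayes
estimation.

\section{Competitive formulation}
\label{sec:formulation}
Both definitions in this section are from \citet{OS15a}.

\subsection{Competing with partial information}
Partition $\Delta_k$ into \emph{permutation classes}, each consisting of all
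relabelings of one distribution. An oracle that is told the class $P$ of $p$ can
guarantee loss $r_n(P)$. The regret of $q$ relative to this oracle, and its least
possible value, are
\[
\rs(q,\Delta_k)\ed\max_P\bigl(r_n(q,P)-r_n(P)\bigr),
\qquad
\rs(\Delta_k)\ed\min_q\rs(q,\Delta_k).
\]

\subsection{Competing with natural estimators}
The \emph{multiplicity} $N_i$ of symbol $i$ is the number of times it occurs in
the sample, and $\Phi_t$ is the number of symbols of multiplicity $t$. An
estimator is \emph{natural} if on every sample it gives equal probabilities to
symbols of equal multiplicity. Let $\rnat(p)$ be the least loss at $p$ of a
natural estimator, which may be designed for $p$. The corresponding regrets are
\[
\rnat(q,\Delta_k)\ed\max_{p\in\Delta_k}\bigl(r_n(q,p)-\rnat(p)\bigr),
\qquad
\rnat(\Delta_k)\ed\min_q\rnat(q,\Delta_k).
\]

Section~\ref{sec:results} describes the results and the estimator, and
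Section~\ref{sec:proofs} contains the proofs.

\section{Results}
\label{sec:results}
All our results are for a sample of exactly $n$ draws. Theorem~\ref{thm:perm}
determines the order of the permutation regret. There are absolute constants
$c,C>0$ such that for all $n\ge1$ and $k\ge2$,
\begin{equation}
\label{eq:main1}
c\min\left(\frac kn,\frac1{n^{2/3}}\right)
\le\rs(\Delta_k)\le
C\min\left(\frac kn,\frac1{n^{2/3}}\right).
\end{equation}
Unlike~\eqref{eq:HNSW}, the upper bound stays finite as $k\to\infty$.

Theorem~\ref{thm:nat} determines the natural regret together with its constant.
As $n\to\infty$, uniformly in $k\ge2$,
\begin{equation}
\label{eq:main2}
\rnat(\Delta_k)=\frac{1+o(1)}{2\sqrt n}\;\psi\!\left(\frac{k-1}{\sqrt n}\right),
\end{equation}
where
\[
\psi(\kappa)\ed\sup\left\{\int_0^\infty\bigl(1-e^{-f(x)}\bigr)dx\ :\
f\ge0,\ \int_0^\infty f(x)\,dx\le\kappa,\ \int_0^\infty xf(x)\,dx\le1\right\}.
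\]
Lemma~\ref{lem:psi} evaluates $\psi$. It satisfies $\psi(\kappa)\sim\kappa$ as
$\kappa\to0$, and $\psi(\kappa)=1$ for $\kappa\ge2$. Thus the natural regret is
asymptotic to $(k-1)/(2n)$ when $k=o(\sqrt n)$, and to $1/(2\sqrt n)$ when
$k\ge2\sqrt n$.

For the permutation regret we obtain the leading constant only when
$k=o(n^{1/3})$, where the regret is again asymptotic to $(k-1)/(2n)$. We have not
tried to optimize $c$ and $C$.

\subsection*{The estimator}
For $k\le n^{1/3}$ the add-one estimator attains the upper bound
in~\eqref{eq:main1}. For larger $k$ we use the estimator $\hat q$ that gives
symbol $i$ a probability proportional to a weight $a(N_i)$.

Let $T_0$ be the least power of two that is at least $16n^{1/7}$, and let $T_1$
be the least power of two that is at least $\max(T_0,n^{2/3})$. Small
multiplicities get Good--Turing weights, and large ones get empirical weights:
\[
a(t)=\frac{(t+1)(\Phi_{t+1}+1)}{\Phi_t}\quad\text{for }t<T_0,
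\qquad
a(t)=t\quad\text{for }t\ge T_1.
\]
For each power of two $\tau$ with $T_0\le\tau<T_1$, put
\[
w=\bigl\lfloor(\tau^7/n)^{1/11}\bigr\rfloor,
\qquad
\rho=\tau/w,
\qquad\text{so that}\qquad
5\le w\le\sqrt\tau\le\rho.
\]
Cut $[\tau,2\tau)$ into \emph{segments} of $w$ consecutive integers, the last
possibly shorter. For a segment $J$ with least element $m$, let
\[
x_t=\frac{t-m}{2w},\qquad
\omega_t=\max(1-|x_t|,0),\qquad
\bx_t=(1,x_t,x_t^2,x_t^3)^{\top},
\]
and
\begin{equation}
\label{eq:fit}
G=\sum_t\omega_t\Phi_t\,\bx_t\bx_t^{\top},
\qquad
\hat Q(t)=\bx_t^{\top}G^{-1}\sum_s\omega_s(s+1)\Phi_{s+1}\,\bx_s.
\end{equation}
Thus $\hat Q$ minimizes
$\sum_t\omega_t[\Phi_tQ(t)^2-2(t+1)\Phi_{t+1}Q(t)]$ over polynomials $Q$ of degree
at most three, which we call cubics. If $G$ is singular, set $\hat Q(t)=t$
instead. For $t\in J$, the weight $a(t)$ is the point of $[m-\rho,m+\rho]$ nearest
to $\hat Q(t)$.

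Each segment requires one $4\times4$ linear system, so $O(n)$ arithmetic
operations suffice to compute all weights from the multiplicities.

\section{Proofs}
\label{sec:proofs}
We first write both regrets in terms of the combined probability of the symbols
of each multiplicity, and collect some bounds on the multiplicities. We then show
that the permutation oracle is locally close to a cubic, and
deduce~\eqref{eq:main1}. Finally we evaluate the gap between the two oracles,
which leads to~\eqref{eq:main2}.

Throughout, $c$ and $C$ are positive absolute constants whose values may change,
and $0/0=0$. We write
\[
N=(N_1,\ldots,N_k),\qquad
\theta_i=np_i,\qquad
S_t=\sum_{i:N_i=t}\theta_i,\qquad
\poi(\theta,t)=e^{-\theta}\frac{\theta^t}{t!}.
\]

\subsection{Relation between the regrets and combined probability}
For $x,y\ge0$ let $\ell(x,y)=x\log(x/y)-x+y$. This function is jointly convex and
homogeneous of degree one, and
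\begin{equation}
\label{eq:ell}
(\sqrt x-\sqrt y)^2\le\ell(x,y)\le\frac{(x-y)^2}{y},
\qquad
\ell(x,y)\le\frac{(x-y)^2}{2\min(x,y)}.
\end{equation}
For a random variable $X\ge0$ and a constant $y$,
\begin{equation}
\label{eq:bregman}
\EE\,\ell(X,y)=\EE\,\ell(X,\EE X)+\ell(\EE X,y).
\end{equation}
If $q$ is obtained by normalizing weights $a_i$, then
\begin{equation}
\label{eq:normalize}
nD(p\|q)=\sum_i\ell(\theta_i,a_i)-\ell\Bigl(n,\sum_ia_i\Bigr)
\le\sum_i\ell(\theta_i,a_i).
\end{equation}
Apply~\eqref{eq:bregman} to a uniformly chosen symbol of multiplicity $t$. As
in \citet{OS15a}, it follows that the best natural estimator gives these symbols
combined probability $S_t/n$, and that a natural estimator $q$ giving them
$\hat S_t/n$ satisfies
\begin{equation}
\label{eq:natural}
n\bigl(r_n(q,p)-\rnat(p)\bigr)=\sum_t\EE\,\ell(S_t,\hat S_t).
\end{equation}

The permutation oracle has a standard Bayesian description \citep{GR09,OS15a}.
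Fix a class $P$, and relabel $p\in P$ by a uniformly random permutation before
drawing the sample. This does not change the law of any quantity that is
invariant under relabeling. Conditional expectations given $N$ refer to this
model unless another prior is specified. By symmetry, given $N$,
\[
h(t)\ed\EE[\theta_i\mid N]
\]
is the same for all symbols $i$ with $N_i=t$. Hence $\Phi_th(t)=\EE[S_t\mid N]$,
where both sides are zero if $\Phi_t=0$. Define
\[
\Gamma_t\ed\EE\,\ell\bigl(S_t,\Phi_th(t)\bigr).
\]

\begin{Lemma}
\label{lem:bayes}
For every $p\in P$,
\[
n\bigl(r_n(\hat q,p)-r_n(P)\bigr)\le\sum_t\EE\bigl[\Phi_t\,\ell(h(t),a(t))\bigr],
\qquad
n\bigl(r_n(P)-\rnat(p)\bigr)=\sum_t\Gamma_t.
\]
Moreover, if $\hat S\ge0$ is determined by $N$ and $P$, then both $\Gamma_t$ and
$\EE\,\ell(\Phi_th(t),\hat S)$ are at most $\EE\,\ell(S_t,\hat S)$.
\end{Lemma}
\begin{proof}
By~\eqref{eq:bregman}, the estimator $i\mapsto h(N_i)/n$ minimizes the average
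loss over $P$. It commutes with relabelings, so its loss is constant on $P$ and
therefore equals $r_n(P)$. The loss of $\hat q$ is also constant on $P$. The first
claim now follows from~\eqref{eq:normalize} and from~\eqref{eq:bregman} applied
given $N$. The second is~\eqref{eq:natural}. For the last, \eqref{eq:bregman} gives
$\EE\,\ell(S_t,\hat S)=\Gamma_t+\EE\,\ell(\Phi_th(t),\hat S)$.
\end{proof}

Both regrets are at most $r_n(\Delta_k)$. For small alphabets this is all that we
need, together with the following standard bounds.

\begin{Lemma}
\label{lem:minmax}
The add-one estimator has loss at most $(k-1)/(n+1)$. Also
$r_n(\Delta_k)\le(1+o(1))(k-1)/(2n)$ as $n\to\infty$, uniformly in $k$.
\end{Lemma}
\begin{proof}
Since $\EE[p_i/(N_i+1)]\le1/(n+1)$, the add-one estimator has loss at most
\[
\sum_i\EE\,\frac{p_i^2(n+k)}{N_i+1}-1\le\frac{k-1}{n+1}.
\]
Next, estimate each $p_i$ by applying the min-max binary estimator to the
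indicators of symbol $i$, and normalize. By~\eqref{eq:normalize} and $\ell\ge0$,
this gives $r_n(\Delta_k)\le k\,r_n(\Delta_2)$. So~\eqref{eq:BS} for two symbols
proves the second claim when $k\to\infty$, and~\eqref{eq:BS} itself covers
bounded $k$.
\end{proof}

\subsection{Bounds on the multiplicities}
Let $\tE$ denote expectation when $\theta$ is fixed and the $N_i$ are independent
Poisson variables with means $\theta_i$. We measure the deviation of $N_i$ by
\[
Z_i\ed1+\ell(N_i,\theta_i).
\]

\begin{Lemma}
\label{lem:tails}
If $N_i\ge1$, then
\[
|\theta_i-N_i|\le CZ_i\sqrt{N_i},
\qquad
|\log(\theta_i/N_i)|\le CZ_i/\sqrt{N_i}.
\]
For $T\ge4$, the expectation of $\sum_ie^{Z_i/2}\ind{N_i\ge T}$ is at most $Cn/T$,
under both $\EE$ and $\tE$.
\end{Lemma}
\begin{proof}
For $x>0$ and $y=x-1-\log x$ we have $|x-1|+|\log x|\le C(\sqrt y+y)$. Taking
$x=\theta_i/N_i$, so that $y=(Z_i-1)/N_i$, gives the first two bounds.

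In both models the Chernoff bound gives $\Pr(\ell(N_i,\theta_i)\ge u)\le2e^{-u}$.
Integrating, the expectation of $e^{Z_i/2}\ind{\ell(N_i,\theta_i)\ge u}$ is at
most $Ce^{-u/2}$. If $\theta_i\ge T/e^2$, take $u=0$. Otherwise $N_i\ge T$ implies
\[
\ell(N_i,\theta_i)\ge T\bigl(\log(T/\theta_i)-1\bigr)\ge2\log(T/\theta_i),
\]
and we take $u=2\log(T/\theta_i)$. Either way symbol $i$ contributes at most
$C\theta_i/T$. Sum over $i$.
\end{proof}

The next lemma passes to Poisson sampling without losing a power of $n$ or a
logarithm. Its first part is a known density-ratio bound, see \citet{DW20}. We
include the short proof.

\begin{Lemma}
\label{lem:transfer}
Let $A\subseteq[k]$.
\begin{enumerate}
\item[(a)] If $p(A)<1$ and $F\ge0$ is a function of $(N_i)_{i\in A}$, then
$\EE F\le\tE F/(1-p(A))$.
\item[(b)] If $p_i\le1/4$ for all $i\in A$, then for bounded vector-valued
functions $f_i$,
\[
\EE\,\Bigl|\sum_{i\in A}\bigl(f_i(N_i)-\tE f_i(N_i)\bigr)\Bigr|^2
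\le C\sum_{i\in A}\tE\,|f_i(N_i)|^2.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\pi=p(A)$ and $L(x)=\log\frac{1-x/n}{1-\pi}$. At a point where
$\sum_{i\in A}N_i=s\le n$, the log-likelihood ratio of the two laws of
$(N_i)_{i\in A}$ is
\[
\sum_{j=0}^{s-1}L(j)+n\log(1-\pi)+n\pi.
\]
Since $L$ is decreasing and vanishes at $n\pi$,
\[
\sum_{j=0}^{s-1}L(j)\le L(0)+\int_0^{n\pi}L(x)\,dx
=-\log(1-\pi)-n\log(1-\pi)-n\pi.
\]
This proves (a). For (b), split $A$ greedily into at most four sets of
probability at most $1/2$. On each of them apply (a), and then independence
under $\tE$.
\end{proof}

These bounds suffice for the two extreme ranges of multiplicities. The usual
concentration analysis of Good--Turing loses logarithmic factors, but the range in
which we use it is short enough to absorb them.

\begin{Lemma}
\label{lem:extreme}
For large $n$,
\[
\sum_{t<T_0}\EE\,\ell\bigl(S_t,(t+1)(\Phi_{t+1}+1)\bigr)
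+\sum_{t\ge T_1}\EE\,\ell(S_t,t\Phi_t)\le Cn^{1/3}.
\]
\end{Lemma}
\begin{proof}
By convexity, \eqref{eq:ell} and Lemma~\ref{lem:tails}, the second sum is at most
\[
\EE\sum_{i:N_i\ge T_1}\ell(\theta_i,N_i)
\le C\,\EE\sum_{i:N_i\ge T_1}Z_i^2\le\frac{Cn}{T_1}\le Cn^{1/3}.
\]

Fix $t<T_0$, and let $\hat S=(t+1)(\Phi_{t+1}+1)$ and $B=48(t+1)\log n$. At most
$n$ symbols have $\theta_i>B$, and each of them has $N_i\le t+1$ with probability
at most $e^{-\theta_i/8}\le n^{-6}$. Consider the sums over the other symbols,
\[
X=\sum_{i:\theta_i\le B}\theta_i\ind{N_i=t},
\qquad
X'=(t+1)\sum_{i:\theta_i\le B}\ind{N_i=t+1}.
\]
Under Poisson sampling they have the same mean $\nu$, and each has independent
terms in $[0,B]$. By Bernstein's inequality, $\sqrt X$ and $\sqrt{X'}$ are within
$C\sqrt{B\log n}$ of $\sqrt\nu$, except with probability $n^{-6}$. Conditioning on
$\sum_iN_i=n$ multiplies this probability by at most $1/\poi(n,n)\le e\sqrt n$.

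Hence $|\sqrt{S_t}-\sqrt{\hat S}|\le C\sqrt{t+1}\log n$, except with probability
$Cn^{-5}$. When this holds, \eqref{eq:ell} and $\hat S\ge t+1$ give
\[
\ell(S_t,\hat S)\le\Bigl(\sqrt{S_t}-\sqrt{\hat S}\Bigr)^2
\Bigl(1+\sqrt{S_t/\hat S}\Bigr)^2\le C(t+1)\log^4n.
\]
In all cases $\ell(S_t,\hat S)\le Cn^2$. The first sum is therefore at most
$CT_0^2\log^4n\le Cn^{2/7}\log^4n\le Cn^{1/3}$.
\end{proof}

\subsection{Smoothness of the permutation oracle}
The oracle $h$ is an average over $k!$ permutations. By conditioning, we will
reduce its fourth divided differences to an average over the permutations of just
five symbols. The next lemma treats that case. Write $\osc(y)=\max_jy_j-\min_jy_j$.

\begin{Lemma}
\label{lem:five}
Let $y_0,\ldots,y_4>0$, and let $t_0,\ldots,t_4$ be distinct reals. Draw a
permutation $\pi$ of $\{0,\ldots,4\}$ with probability proportional to
$\prod_jy_{\pi(j)}^{t_j}$. Then
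\[
\left|\sum_{j=0}^4\frac{\EE\,y_{\pi(j)}}{\prod_{l\ne j}(t_j-t_l)}\right|
\le C\osc(y)\,\osc(\log y)^4.
\]
\end{Lemma}
\begin{proof}
The sum is a divided difference, so subtracting a constant from all its numerators
does not change it. We may thus assume $\osc(y)>0$. Put
\[
z_j=\frac{y_j-\min y}{\osc(y)},\qquad
u_j=\frac{\log y_j-\min\log y}{\osc(\log y)},\qquad
s_j=t_j\osc(\log y),
\]
so that $z_j,u_j\in[0,1]$. It suffices to show $|H(s)|\le C$, where
\[
H(s)=\sum_j\frac{F_j(s)}{\prod_{l\ne j}(s_j-s_l)},
\qquad
F_j(s)=\frac{\sum_\pi z_{\pi(j)}\exp\bigl(\sum_lu_{\pi(l)}s_l\bigr)}
{\sum_\pi\exp\bigl(\sum_lu_{\pi(l)}s_l\bigr)}.
\]

On the tube $\{s\in\mathbb C^5:\max_l|\operatorname{Im}s_l|<1/5\}$, every
exponential has argument in $(-1,1)$. So each $F_j$ is holomorphic there, with
$|F_j|\le1/\cos1<2$. The function $H$ is symmetric in $s$. Therefore
$H(s)\prod_{j<l}(s_j-s_l)$, which is holomorphic on the tube, is antisymmetric. It
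vanishes on every hyperplane $s_j=s_l$, and so is divisible by
$\prod_{j<l}(s_j-s_l)$. Thus $H$ extends holomorphically to the tube.

Now let $s$ be real. Choose $r\in(0,1/25]$ at distance at least $10^{-3}$ from each
of the ten numbers $|s_j-s_l|/|j-l|$. For $|\zeta|\le r$, the point
$s+\zeta\,(0,1,2,3,4)$ lies in the tube. For $|\zeta|=r$, any two of its coordinates
differ by at least $10^{-3}$, so $|H|\le10^{13}$ at this point. The maximum principle
gives the same bound at $\zeta=0$.
\end{proof}

For the next two lemmas fix a segment $J\subseteq[\tau,2\tau)$, with $m,w,\rho$ as
in Section~\ref{sec:results}. Its \emph{window} is
$I=\{t\in\mathbb Z:|t-m|\le2w\}$, which lies in $[\tau/2,3\tau]$. Let
\[
R_I\ed\EE\sum_{i:N_i\in I}Z_i^{10}.
\]
Since $w\le\sqrt\tau$, Lemma~\ref{lem:tails} shows that whenever $N_i\in I$,
\begin{equation}
\label{eq:local}
|\theta_i-m|\le CZ_i\sqrt\tau,
\qquad
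|\log(\theta_i/m)|\le CZ_i/\sqrt\tau.
\end{equation}

\begin{Lemma}
\label{lem:cubic}
There is a cubic $Q$, determined by $N$ and $P$, such that
\[
\EE\sum_{t\in I}\Phi_t\bigl(h(t)-Q(t)\bigr)^2\le C\,\frac{w^8}{\tau^3}\,R_I.
\]
\end{Lemma}
\begin{proof}
Condition on $N$, and call $t$ \emph{occupied} if $\Phi_t>0$. If at most four
points of $I$ are occupied, interpolate $h$ at them. Otherwise, for occupied $t$
let $M(t)=\EE[Z_i^5\mid N]$, where $i$ is any symbol with $N_i=t$.

Take distinct occupied $t_0,\ldots,t_4\in I$, and symbols $i_0,\ldots,i_4$ with
these multiplicities. Condition further on the relabeling of all other symbols.
The five remaining values of $\theta$ are then assigned to $i_0,\ldots,i_4$ exactly
as in Lemma~\ref{lem:five}. By~\eqref{eq:local}, the bound in that lemma is at most
$C\tau^{-3/2}\sum_jZ_{i_j}^5$. Averaging over the other symbols, we get the
following bound on the divided difference of $h$:
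\[
\bigl|h[t_0,\ldots,t_4]\bigr|\le C\tau^{-3/2}\sum_{j=0}^4M(t_j).
\]

Let $Q$ interpolate $h$ at four occupied points $t_1,\ldots,t_4\in I$ where $M$ is
smallest. At any other occupied $t\in I$, Newton's formula gives
\[
|h(t)-Q(t)|=\bigl|h[t,t_1,\ldots,t_4]\bigr|\prod_{j=1}^4|t-t_j|
\le Cw^4\tau^{-3/2}M(t).
\]
Finally, $\EE\sum_{t\in I}\Phi_tM(t)^2\le R_I$ by Jensen's inequality.
\end{proof}

\subsection{Upper bound on the permutation regret}
We can now compare the estimator directly with the oracle on one segment.

\begin{Lemma}
\label{lem:segment}
For large $n$,
\[
\EE\sum_{t\in J}\Phi_t\bigl(a(t)-h(t)\bigr)^2
\le C\left(\rho^2+\frac{w^8}{\tau^3}R_I\right).
\]
\end{Lemma}
\begin{proof}
Let $A=\{i:|\theta_i-m|\le\rho\}$. These symbols have
$p_i\le3\tau/n\le1/4$, so Lemma~\ref{lem:transfer}(b) applies to them. Among the
symbols with $N_i\in I$, let $Y_A$ count those in $A$ and $Y'$ the others. Put
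\[
Y=Y_A+Y',\qquad
\mu=\tE\,Y_A,\qquad
U=\sum_{i\notin A,\ N_i\in I}(\theta_i-m)^2.
\]
Note that $Y$ is determined by $N$, and $\mu$ by $P$. By the definition of $A$
and~\eqref{eq:local},
\begin{equation}
\label{eq:U}
\rho^2Y'\le U,
\qquad
\EE U\le\rho^{-8}\,\EE\sum_{i:N_i\in I}(\theta_i-m)^{10}
\le C\,\frac{w^8}{\tau^3}R_I.
\end{equation}

\emph{The matrix $G$.}
If $i\in A$ and $t,t+1\in I$, then $\theta_i/m$ and $(t+1)/m$ both lie within $2/w$
of $1$. Hence
\[
\frac{\poi(\theta_i,t+1)}{\poi(\theta_i,t)}=\frac{\theta_i}{t+1}=e^{O(1/w)},
\]
and $\poi(\theta_i,\cdot)$ varies by at most a constant factor on $I$. The matrices
$w^{-1}\sum_t\omega_t\bx_t\bx_t^\top$ are positive definite for every $w\ge5$, and
have a positive definite limit as $w\to\infty$. So if $G_A$ is the contribution of
the symbols in $A$ to $G$, then
\[
\lambda_{\min}(\tE\,G_A)\ge c_0\mu
\]
for an absolute $c_0\in(0,1]$. Let $\Xi=|G_A-\tE\,G_A|+|Y_A-\mu|$, using the
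Frobenius norm. By Lemma~\ref{lem:transfer}(b), $\EE\,\Xi^2\le C\mu$. Define the event
\[
\cG=\Bigl\{\lambda_{\min}(G)>\frac{c_0}5(\mu+Y)\Bigr\},
\]
which is determined by $N$.

If $\Xi+Y'<c_0\mu/2$, then $\lambda_{\min}(G)\ge\lambda_{\min}(G_A)>c_0\mu/2$ and
$Y<3\mu/2$, so $\cG$ holds. Outside $\cG$ we therefore have $\mu\le C(\Xi+Y')$, and
hence $Y\le C(\Xi+Y')$. If in addition $\Xi>Y'$, then $\mu\le C\Xi$, so
$\Xi\le C\Xi^2/\mu$. Thus $Y\le C(Y'+\Xi^2/\mu)$ outside $\cG$, and
\begin{equation}
\label{eq:bad}
\EE[Y\mathbf 1_{\cG^c}]\le C(1+\EE Y').
\end{equation}

\emph{The error outside $\cG$.}
Since $|a(t)-m|\le\rho$ on $J$, Jensen's inequality gives
\[
\sum_{t\in J}\Phi_t\bigl(a(t)-h(t)\bigr)^2
\le\EE\Bigl[\sum_{i:N_i\in J}\bigl(a(N_i)-\theta_i\bigr)^2\Bigm|N\Bigr]
\le4\rho^2Y+4\,\EE[U\mid N].
\]
By~\eqref{eq:U} and~\eqref{eq:bad}, the contribution of $\cG^c$ is at most
$C(\rho^2+\EE U)$.

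\emph{The error on $\cG$.}
Let $\|g\|^2=\sum_t\omega_t\Phi_tg(t)^2$, and let $Q^*$ be the projection of $h$
onto the cubics in this norm. Let $d(\cdot)$ denote distance from $[m-\rho,m+\rho]$.
For $t\in J$ we have $\omega_t\ge1/2$ and
\[
|a(t)-h(t)|\le|\hat Q(t)-h(t)|+d(h(t)).
\]
As $d^2$ is convex, $\sum_{t\in J}\Phi_td(h(t))^2\le\EE[U\mid N]$. Therefore
\begin{equation}
\label{eq:split}
\sum_{t\in J}\Phi_t\bigl(a(t)-h(t)\bigr)^2
\le4\|\hat Q-Q^*\|^2+4\|Q^*-h\|^2+2\,\EE[U\mid N].
\end{equation}
Lemma~\ref{lem:cubic} and~\eqref{eq:U} bound the expectations of the last two terms.

For the first term, put $\bff(t)=\omega_t\bx_t$ and
\[
\xi_i=N_i\,\bff(N_i-1)-\theta_i\,\bff(N_i),
\qquad
V=\sum_i\xi_i=\sum_t\bigl((t+1)\Phi_{t+1}-S_t\bigr)\bff(t).
\]
The coefficient vector of $Q^*$ is $G^{-1}\sum_t\Phi_th(t)\bff(t)$. So
by~\eqref{eq:fit}, that of $\hat Q-Q^*$ is $G^{-1}\bar V$, where
$\bar V=\EE[V\mid N]$. On $\cG$ it follows that
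\[
\|\hat Q-Q^*\|^2=\bar V^\top G^{-1}\bar V
\le C\,\EE\left[\frac{|V|^2}{\mu+Y}\Bigm|N\right].
\]
The function $\bff$ is bounded, is $(C/w)$-Lipschitz, and vanishes for
$|t-m|\ge2w$. Writing
$\xi_i=N_i(\bff(N_i-1)-\bff(N_i))+(N_i-\theta_i)\bff(N_i)$ and using $w\le\rho$, we get
\[
|\xi_i|\le C\max(\rho,|\theta_i-m|)\,\ind{N_i\in I}.
\]
Also $\tE\,\xi_i=0$, because $t\poi(\theta,t)=\theta\poi(\theta,t-1)$.
Lemma~\ref{lem:transfer}(b) and the Cauchy--Schwarz inequality now give, respectively,
\[
\EE\,\Bigl|\sum_{i\in A}\xi_i\Bigr|^2\le C\rho^2\mu,
\qquad
\Bigl|\sum_{i\notin A}\xi_i\Bigr|^2\le CY'U.
\]
Hence $\EE[\|\hat Q-Q^*\|^2\mathbf 1_{\cG}]\le C(\rho^2+\EE U)$. Together
with~\eqref{eq:U} and~\eqref{eq:split}, this proves the lemma.
\end{proof}

The errors of the dyadic ranges form a geometric series, which is why no logarithm
appears.

\begin{Lemma}
\label{lem:upper}
For all $n$ and $k$, $\rs(\hat q,\Delta_k)\le Cn^{-2/3}$.
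\end{Lemma}
\begin{proof}
We bound the first sum in Lemma~\ref{lem:bayes} by $Cn^{1/3}$. Whenever $\Phi_t>0$,
we have $1\le\Phi_ta(t)\le3n$ and $\Phi_th(t)\le n$. So the sum is at most $Cn^3$
for every $k$, and we may assume that $n$ is large. By Lemmas~\ref{lem:bayes}
and~\ref{lem:extreme}, the terms with $t<T_0$ or $t\ge T_1$ total at most $Cn^{1/3}$.

The range $[\tau,2\tau)$ has at most $2\tau/w$ segments, and each integer lies in at
most five of their windows. Thus $\sum_IR_I\le Cn/\tau$ by Lemma~\ref{lem:tails}. In
this range $a(t)\ge4\tau/5$, so~\eqref{eq:ell} and Lemma~\ref{lem:segment} give
\[
\sum_{\tau\le t<2\tau}\EE\bigl[\Phi_t\,\ell(h(t),a(t))\bigr]
\le C\left(\frac{\tau^2}{w^3}+\frac{nw^8}{\tau^5}\right)
\le C(n^3\tau)^{1/11}.
\]
Summing over the powers of two $\tau<n^{2/3}$ gives
$C(n^3\cdot n^{2/3})^{1/11}=Cn^{1/3}$.
\end{proof}

\subsection{Lower bound on the permutation regret}
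Both of our lower bounds use Dirichlet priors. Let $X$ have the
$\mathrm{Beta}(\alpha,b-\alpha)$ law, and let $\digamma$ be the digamma function. Then
$\EE[X\log X]=\frac\alpha b(\digamma(\alpha+1)-\digamma(b+1))$. The standard bounds
$\frac1{2x}-\frac1{12x^2}\le\digamma(x+1)-\log x\le\frac1{2x}$
and~\eqref{eq:bregman} give, for every constant $y$,
\begin{equation}
\label{eq:beta}
\EE\,\ell(X,y)\ge\EE[X\log X]-\frac\alpha b\log\frac\alpha b
\ge\frac1{2b}\left(1-\frac1{6\alpha}-\frac\alpha b\right).
\end{equation}
This holds trivially in the degenerate case $\alpha=b$.

The first prior keeps the probabilities far enough apart that the oracle can match
them to their symbols. The same idea underlies the lower bound of \citet{OS15b}.

\begin{Lemma}
\label{lem:lower}
If $\delta=k/n^{1/3}\le1$, then $\rs(\Delta_k)\ge(1-C\delta)\frac{k-1}{2n}$.
\end{Lemma}
\begin{proof}
Let $\bar\theta=n/k$ and $s=n/k^2$, and put $\lambda_i=\bar\theta/2+(i-\frac12)s$.
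Then $\sum_i\lambda_i=n$ and $\bar\theta/s^2=\delta^3$. Draw $p$ from the Dirichlet
law with parameters $\delta\lambda_i$, each of which is at least $2/\delta^2$. The
posterior is Dirichlet with parameters $\delta\lambda_i+N_i$. Since
$D(p\|q)=\sum_i\ell(p_i,q_i)$, inequality~\eqref{eq:beta} shows that every estimator
has average loss at least
\[
\frac{k-1-k\delta^2/12}{2(1+\delta)n}.
\]
It remains to show that the prior average of $r_n(P)$ is at most $C\delta k/n$.

Given $p$, define weights $a^\circ$ as follows. If some $j$ has $|t-\lambda_j|<s/2$
and $|\theta_j-\lambda_j|<s/2$, let $a^\circ(t)=\theta_j$. Otherwise let
$a^\circ(t)=\max(t,\bar\theta/2)$. In both cases $a^\circ(t)\ge\bar\theta/2$. The
estimator with weights $a^\circ(N_i)$ has constant loss on $P$, so
by~\eqref{eq:normalize},
\[
n\,r_n(P)\le\sum_i\EE\bigl[\ell(\theta_i,a^\circ(N_i))\bigm|p\bigr].
\]
Let $D_i=|N_i-\lambda_i|+|\theta_i-\lambda_i|$. If $D_i<s/2$, then
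$a^\circ(N_i)=\theta_i$. Otherwise $|a^\circ(N_i)-\theta_i|\le D_i+s\le3D_i$. So
by~\eqref{eq:ell},
\[
\ell(\theta_i,a^\circ(N_i))\le\frac{72D_i^4}{\bar\theta s^2}.
\]
The fourth central moments of the beta and binomial laws give
$\EE(\theta_i-\lambda_i)^4\le C\bar\theta^2/\delta^2$ and
$\EE(N_i-\theta_i)^4\le C\bar\theta^2$. Hence each symbol contributes on average at
most $C\bar\theta/(\delta^2s^2)=C\delta$.
\end{proof}

Adding symbols of probability zero can raise the oracle's loss, so the passage to
larger alphabets needs an argument.

\begin{Lemma}
\label{lem:monotone}
If $K<k$, then $\rs(\Delta_K)\le\rs(\Delta_k)$.
\end{Lemma}
\begin{proof}
Let $q$ be an estimator over $[k]$ with finite regret. Averaging it over
relabelings does not increase its regret, by convexity. So we may assume that it
gives equal probabilities to all unseen symbols. Define $q'$ over $[K]$ by keeping
the probabilities of the seen symbols and spreading the rest evenly over the unseen
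symbols of $[K]$. If there are none, renormalize.

Let $p\in\Delta_K$ have classes $P_K\subseteq\Delta_K$ and $P_k\subseteq\Delta_k$. Let
$d$ be the number of distinct symbols seen, and put
\[
\Lambda=\EE\left[\frac{S_0}n\log\frac{k-d}{K-d}\right],
\]
where the integrand is zero if $d=K$. Then $r_n(q',p)\le r_n(q,p)-\Lambda$.
Conversely, the oracle $h$ for $P_K$ depends only on $(\Phi_t)_{t\ge1}$. It extends
to $[k]$ by spreading its unseen probability over $k-d$ symbols, which shows that
$r_n(P_k)\le r_n(P_K)+\Lambda$. Therefore
$r_n(q',p)-r_n(P_K)\le r_n(q,p)-r_n(P_k)$.
\end{proof}

Combining these lemmas gives the first main result.

\begin{Theorem}
\label{thm:perm}
For all $n\ge1$ and $k\ge2$,
\[
c\min\left(\frac kn,\frac1{n^{2/3}}\right)
\le\rs(\Delta_k)\le
C\min\left(\frac kn,\frac1{n^{2/3}}\right).
\]
The upper bound is attained by the add-one estimator for $k\le n^{1/3}$, and by
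$\hat q$ otherwise. If $k=o(n^{1/3})$, then $\rs(\Delta_k)=(1+o(1))(k-1)/(2n)$.
\end{Theorem}
\begin{proof}
The upper bound follows from Lemmas~\ref{lem:minmax} and~\ref{lem:upper}, and the
last claim from Lemmas~\ref{lem:minmax} and~\ref{lem:lower}.

For the lower bound, fix a small absolute $\varepsilon>0$. If
$\varepsilon n^{1/3}\ge2$, apply Lemma~\ref{lem:lower} to an alphabet of size
$\min(k,\lfloor\varepsilon n^{1/3}\rfloor)$, and then Lemma~\ref{lem:monotone}. For
the finitely many other $n$, it suffices by Lemma~\ref{lem:monotone} that
$\rs(\Delta_2)>0$. The classes of $(1,0)$ and of $(\frac12,\frac12)$ both have
$r_n(P)=0$. Under both distributions the sample $1,\ldots,1$ has probability at least
$2^{-n}$, and no estimate is close to both. Hence $\rs(\Delta_2)\ge c\,2^{-n}$.
\end{proof}

\subsection{Relation between the natural regret and distinct multiplicities}
For a distribution $p$ let
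\[
\mu_t\ed\sum_i\poi(\theta_i,t),
\qquad
\phi_t\ed1-e^{-\mu_t}.
\]
For large $t$, the number $\phi_t$ is roughly the probability that some symbol has
multiplicity $t$. We will see that, in the worst case, each distinct multiplicity
costs $1/(2n)$. In this subsection $n\to\infty$, and all error terms are uniform in
$k$, $p$ and $t$.

For $T_0\le t<T_1$ let
\[
A_t=\{i:|\theta_i-t|\le\sqrt t\log n\},\qquad
\Phi'_t=\sum_{i\in A_t}\ind{N_i=t},\qquad
\mu'_t=\tE\,\Phi'_t.
\]
Note that $\sqrt t\log n=o(t)$. If $i\notin A_t$ and $N_i=t$, then
$Z_i\ge c\log^2n$ by~\eqref{eq:ell}. So Lemma~\ref{lem:tails} gives
\begin{equation}
\label{eq:truncate}
\Pr(\Phi_t\ne\Phi'_t)\le n^{-10},
\qquad
0\le\mu_t-\mu'_t\le n^{-10}.
\end{equation}
Call $t$ \emph{crowded} if $p(A_t)>1/\log n$. Each symbol lies in at most
$Cn^{1/3}\log n$ of the sets $A_t$. Hence at most $Cn^{1/3}\log^2n$ values of $t$ are
crowded. For the other values, applying Lemma~\ref{lem:transfer}(a) to $A_t$ loses only
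a factor $1+o(1)$.

\begin{Lemma}
\label{lem:gap}
For every $p$,
\[
\sum_t\Gamma_t\le\Bigl(\frac12+o(1)\Bigr)\sum_{t\ge1}\phi_t+Cn^{1/3}\log^4n.
\]
\end{Lemma}
\begin{proof}
By Lemmas~\ref{lem:bayes} and~\ref{lem:extreme}, it suffices to consider
$T_0\le t<T_1$. For any $t\ge0$, let $g_t$ and $v_t$ be the mean and variance of
$\theta_i$ when $i$ is drawn with probability proportional to
$b_i=\poi(\theta_i,t)$. The identity $\theta\poi(\theta,t)=(t+1)\poi(\theta,t+1)$ gives
\begin{equation}
\label{eq:robbins}
g_t=(t+1)\frac{\mu_{t+1}}{\mu_t},
\qquad
v_t=g_t(g_{t+1}-g_t).
\end{equation}
Let $g'_t$ and $v'_t$ be the mean and variance when $i$ is restricted to $A_t$. If
$A_t$ is empty, set $g'_t=t$ and $v'_t=0$. Put
\[
W=\sum_{i\in A_t}(\theta_i-g'_t)\ind{N_i=t},
\qquad\text{so that}\qquad
\tE\,W=0.
\]
Apply Lemma~\ref{lem:bayes} with $\hat S=\Phi_tg'_t$. The last inequality
in~\eqref{eq:ell}, together with~\eqref{eq:truncate}, gives
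\begin{equation}
\label{eq:gammaW}
\Gamma_t\le\frac{1+o(1)}{2t}\,\EE\,\frac{W^2}{\Phi'_t}+Cn^{-8}.
\end{equation}

\emph{Crowded multiplicities.}
Lemma~\ref{lem:transfer}(b) gives $\EE W^2\le C\mu'_t\,t\log^2n$ and, by Chebyshev's
inequality, $\mu'_t\Pr(\Phi'_t<\mu'_t/2)\le C$. Also
$W^2/\Phi'_t\le4\Phi'_t\,t\log^2n$ always. Splitting on whether $\Phi'_t\ge\mu'_t/2$,
we get $\Gamma_t\le C\log^2n$. So the crowded values contribute at most
$Cn^{1/3}\log^4n$.

\emph{Uncrowded multiplicities.}
Here we may replace $\EE$ by $\tE$ in~\eqref{eq:gammaW}. We have
\[
\tE\,\frac{W^2}{\Phi'_t}=\int_0^1\tE\bigl[W^2z^{\Phi'_t}\bigr]\frac{dz}z,
\qquad
\tE\,z^{\Phi'_t}\le e^{-\mu'_t(1-z)}.
\]
Let $\beta=t^{-1/2}$, which bounds every $b_i$. Under the law tilted by
$z^{\Phi'_t}$, the indicators $\ind{N_i=t}$ remain independent, with means
\[
\frac{zb_i}{1-b_i(1-z)}=zb_i(1+\eta_i),
\qquad
0\le\eta_i\le2\beta(1-z).
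\]
The tilted variance of $W$ is thus at most $z(1+2\beta)\mu'_tv'_t$. Since
$\sum_{i\in A_t}(\theta_i-g'_t)b_i=0$, its tilted mean is at most
$2\beta z(1-z)\mu'_t\sqrt{v'_t}$ in absolute value. Substituting $u=\mu'_t(1-z)$ and
using $z(1-z)\le1$,
\[
\tE\,\frac{W^2}{\Phi'_t}
\le v'_t\int_0^{\mu'_t}e^{-u}(1+2\beta+4\beta^2u)\,du
\le(1+o(1))\,v'_t\bigl(1-e^{-\mu'_t}\bigr).
\]

As $v'_t\le t\log^2n$, the values with $\mu'_t<n^{-2}$ contribute $o(1)$ in total.
For the others, \eqref{eq:truncate} gives $\mu_t=(1+o(1))\mu'_t$ and
$|g_t-g'_t|\le n^{-7}$. So $g_t=(1+o(1))t$, and $\mu_{t+1}=(1+o(1))\mu'_t$
by~\eqref{eq:robbins}. Moreover $\mu'_tv'_t\le\mu_tv_t$, because $g'_t$ minimizes
$x\mapsto\sum_{i\in A_t}(\theta_i-x)^2b_i$. Using~\eqref{eq:robbins} again,
\[
\Gamma_t\le\Bigl(\frac12+o(1)\Bigr)\phi_{t+1}(g_{t+1}-g_t)+Cn^{-8}.
\]

\emph{Summation.}
The terms $\phi_{t+1}(g_{t+1}-g_t)$ are nonnegative, so we may sum them over all
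$0\le t<n$. Let $d_t=g_t-(t+1)$. By~\eqref{eq:robbins}, $d_t$ has the sign of
$\mu_{t+1}-\mu_t$, and hence of $\phi_{t+1}-\phi_t$. Also $d_0\ge-1$ and $d_n\le0$.
Summation by parts gives
\[
\sum_{t=0}^{n-1}\phi_{t+1}(g_{t+1}-g_t)
=\sum_{t=1}^n\phi_t+\phi_nd_n-\phi_1d_0-\sum_{t=1}^{n-1}d_t(\phi_{t+1}-\phi_t)
\le\sum_{t\ge1}\phi_t+1.\qedhere
\]
\end{proof}

Under a Dirichlet prior, the same cost per multiplicity cannot be avoided.

\begin{Lemma}
\label{lem:dirichlet}
Let $K\le k$. Draw $p\in\Delta_K$ from the Dirichlet law with parameters
$\alpha_1,\ldots,\alpha_K\ge1$ of sum $\alpha_0$, and let $\cT=\{N_1,\ldots,N_K\}$ be
the set of multiplicities in a sample from $p$. Then
\[
\rnat(\Delta_k)\ge\frac1{2(n+\alpha_0)}\,
\EE\left[|\cT|-1-\sum_{t\in\cT}\frac1{6(t+1)}\right].
\]
\end{Lemma}
\begin{proof}
Extend $p$ by zeros to $[k]$ and relabel it at random. Under this prior the
posterior mean has the least average loss, and by symmetry it is natural. So
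by~\eqref{eq:natural},
\[
\rnat(\Delta_k)\ge\sum_t\EE\,\ell(S_t/n,\hat S_t/n)
\]
for some functions $\hat S_t$ of the sample. Condition on the sample and the
relabeling, and use the original labels. For $t\in\cT$, the variable $S_t/n$ then has
the $\mathrm{Beta}(\alpha,b-\alpha)$ law, with
\[
b=n+\alpha_0,
\qquad
\alpha=\sum_{i\le K:\,N_i=t}(\alpha_i+t)\ge t+1.
\]
These values of $\alpha$ sum to $b$. Apply~\eqref{eq:beta} and sum over $t\in\cT$.
\end{proof}

\subsection{Maximizing the number of distinct multiplicities}
It remains to optimize the last two lemmas. We begin with the limiting problem.

\begin{Lemma}
\label{lem:psi}
The function $\psi$ is continuous, $\psi(\kappa)\sim\kappa$ as $\kappa\to0$, and
$\psi(\kappa)=1$ for $\kappa\ge2$. On $(0,2]$ it is given, for $u\in[0,1)$, by
\[
\kappa=\frac{1-u+u\log u}{\beta},\qquad
\psi(\kappa)=\frac{(1-u)^2}{2\beta},\qquad
\beta=\sqrt{\frac{(1-u)(1-3u)}4-\frac{u^2\log u}2}.
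\]
\end{Lemma}
\begin{proof}
The function $\psi$ is concave and $0\le\psi(\kappa)\le\kappa$, so it is continuous.
Taking $f=\kappa^2/2$ on $[0,2/\kappa]$ shows that $\psi(\kappa)\sim\kappa$.

For each $x$, the value $f(x)=\max(0,-\log(u+\beta x))$ maximizes
$1-e^{-f}-(u+\beta x)f$ over $f\ge0$. With $\beta$ and $\kappa$ as stated, integration
gives
\[
\int xf=1,\qquad\int f=\kappa,\qquad\int(1-e^{-f})=\frac{(1-u)^2}{2\beta}.
\]
Hence $f$ is optimal. At $u=0$ we get $\kappa=2$ and $\psi=1$. There the constraint on
$\int f$ has multiplier zero, so the same $f$ is optimal for all $\kappa\ge2$. Finally,
$\kappa\to0$ as $u\to1$, so every $\kappa\in(0,2]$ occurs.
\end{proof}

We can now prove the second main result.

\begin{Theorem}
\label{thm:nat}
As $n\to\infty$, uniformly in $k\ge2$,
\[
\rnat(\Delta_k)=\frac{1+o(1)}{2\sqrt n}\;\psi\!\left(\frac{k-1}{\sqrt n}\right).
\]
Moreover $\rnat(\hat q,\Delta_k)\le\rnat(\Delta_k)+Cn^{-2/3}$. Thus $\hat q$ attains
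this regret, including its constant, whenever $k/n^{1/3}\to\infty$.
\end{Theorem}
\begin{proof}
Let $\gamma=\max_p\,(r_n(P)-\rnat(p))$, where $P$ is the class of $p$. Every
estimator has loss at least $r_n(P)$ somewhere on $P$, and $\rnat(p)$ is constant on
$P$. With Lemma~\ref{lem:upper}, this gives
\begin{equation}
\label{eq:sandwich}
\gamma\le\rnat(\Delta_k)\le\rnat(\hat q,\Delta_k)\le\gamma+Cn^{-2/3},
\end{equation}
which proves the bound for $\hat q$. To prove the formula, we may pass to a
subsequence along which $k/\sqrt n\to\kappa\in[0,\infty]$. We set $\psi(\infty)=1$.

\emph{The case $\kappa=0$.}
The upper bound is Lemma~\ref{lem:minmax}. For the lower bound, use
Lemma~\ref{lem:dirichlet} with $K=k$ and all $\alpha_i=1$. Then $N$ is uniform over
the vectors of $k$ nonnegative integers with sum $n$. So for every $t$,
\[
\Pr(N_1=t)\le\Pr(N_1=0)\le k/n.
\]
The injection $(N_1,N_2)\mapsto(0,2N_1)$ shows that $\Pr(N_1=N_2)\le k/n$ as well.
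Hence
\[
\EE|\cT|\ge k-\frac{k^3}n,
\qquad
\EE\sum_{t\in\cT}\frac1{t+1}\le\frac{Ck^2\log n}n.
\]
Both error terms are $o(k)$, so $\rnat(\Delta_k)\ge(1-o(1))(k-1)/(2n)$.

\emph{The upper bound for $\kappa>0$.}
For every $p$ we have $\sum_t\mu_t=k$ and $\sum_tt\mu_t=n$. So the step function
$f(x)=\mu_{\lceil x\sqrt n\rceil}$ is feasible for $\psi(k/\sqrt n)$, and
\[
\sum_{t\ge1}\phi_t\le\sqrt n\,\psi(k/\sqrt n).
\]
Lemmas~\ref{lem:bayes} and~\ref{lem:gap} give
$\gamma\le(\psi(\kappa)+o(1))/(2\sqrt n)$. Now apply~\eqref{eq:sandwich}.

\emph{The lower bound for $\kappa>0$.}
Fix $\varepsilon>0$. Multiply the optimizer in Lemma~\ref{lem:psi} by a continuous
cutoff that vanishes near zero, and translate the result to the right. This yields a
continuous $f\ge0$, supported in some $[0,B]$, with
\[
\int f<\kappa,\qquad\int xf=1,\qquad\int(1-e^{-f})\ge\psi(\kappa)-\varepsilon.
\]
Error terms below may depend on $f$. Let $M=n^{1/4}$. For each integer $j\ge1$, take
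$c_j=\lfloor Mf(j/M)\rfloor$ symbols with Dirichlet parameter $j$. By Riemann sums, for
large $n$,
\[
K=\sum_jc_j=\Bigl(\int f+o(1)\Bigr)\sqrt n\le k,
\qquad
\alpha_0=\sum_jjc_j=(1+o(1))\,n^{3/4}.
\]
Since $\sum_{t\in\cT}1/(t+1)\le C\log n$, by Lemma~\ref{lem:dirichlet} it suffices to
show that
\begin{equation}
\label{eq:goal}
\EE|\cT|\ge\Bigl(\int(1-e^{-f})-o(1)\Bigr)\sqrt n.
\end{equation}

First fix $p$. For uncrowded $t\in[T_0,B\sqrt n]$, Lemma~\ref{lem:transfer}(a)
and~\eqref{eq:truncate} give
\[
\Pr(\Phi_t=0)\le\Pr(\Phi'_t=0)\le(1+o(1))e^{-\mu'_t}\le e^{-\mu_t}+o(1).
\]
Only $o(\sqrt n)$ values of $t\le B\sqrt n$ are excluded. Averaging over $p$,
\begin{equation}
\label{eq:count}
\EE|\cT|\ge\sum_{1\le t\le B\sqrt n}\EE\bigl[1-e^{-\mu_t}\bigr]-o(\sqrt n).
\end{equation}

Let $s=n/\alpha_0=(1+o(1))M$. Represent the prior as $p_i=\tilde\theta_i/\tilde n$,
where the $\tilde\theta_i$ are independent gamma variables of shape $\alpha_i$ and
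scale $s$, and $\tilde n=\sum_i\tilde\theta_i$. Then $\tilde n$ has mean $n$ and
variance $n^2/\alpha_0$. Put $\tilde\mu_t=\sum_i\poi(\tilde\theta_i,t)$. The Hellinger
bound on total variation gives $\sum_t|\poi(x,t)-\poi(y,t)|\le2|\sqrt x-\sqrt y|$. Hence
\[
\EE\sum_{t\ge1}|\mu_t-\tilde\mu_t|
\le2\sqrt K\;\EE\bigl|\sqrt n-\sqrt{\tilde n}\bigr|
\le2\sqrt{Kn/\alpha_0}=O(n^{3/8}).
\]
We may therefore replace $\mu_t$ by $\tilde\mu_t$ in~\eqref{eq:count}.

Fix $x>0$ and let $t=\lceil x\sqrt n\rceil$. A gamma variable of shape $j$ and scale
$s$ has density $y\mapsto\poi(y/s,j-1)/s$. Thus
\[
\EE\,\tilde\mu_t
=\int_0^\infty\poi(y,t)\sum_j\frac{c_j}s\poi(y/s,j-1)\,dy
=\frac{\EE\,c_{L+1}}s,
\]
where $L$ is Poisson with random mean $Y/s$, and $Y$ is gamma of shape $t+1$ and scale
one. Since $L/M\to x$ in probability, and $f$ is bounded and continuous,
$\EE\,\tilde\mu_t\to f(x)$. The terms of $\tilde\mu_t$ are independent and at most
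$t^{-1/2}$, so its variance is at most $t^{-1/2}\EE\,\tilde\mu_t$, which tends to zero.
Therefore $\EE[1-e^{-\tilde\mu_t}]\to1-e^{-f(x)}$.

Bounded convergence in $x\in[0,B]$ now turns~\eqref{eq:count} into~\eqref{eq:goal}.
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Acharya et~al.(2013)]{AJOS13}
J.~Acharya, A.~Jafarpour, A.~Orlitsky, and A.~T. Suresh.
Optimal probability estimation with applications to prediction and classification.
In \emph{Conference on Learning Theory}, 2013.

\bibitem[Braess and Sauer(2004)]{BS04}
D.~Braess and T.~Sauer.
Bernstein polynomials and learning theory.
\emph{Journal of Approximation Theory}, 128:187--206, 2004.

\bibitem[D\"umbgen and Wellner(2020)]{DW20}
L.~D\"umbgen and J.~A. Wellner.
The density ratio of Poisson binomial versus Poisson distributions.
\emph{Statistics and Probability Letters}, 165, 2020.

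\bibitem[Good(1953)]{Good53}
I.~J. Good.
The population frequencies of species and the estimation of population parameters.
\emph{Biometrika}, 40:237--264, 1953.

\bibitem[Greenshtein and Ritov(2009)]{GR09}
E.~Greenshtein and Y.~Ritov.
Asymptotic efficiency of simple decisions for the compound decision problem.
In \emph{Optimality: The Third Erich L. Lehmann Symposium}, 2009. arXiv:0802.1319.

\bibitem[Han and Niles-Weed(2024)]{HN24}
Y.~Han and J.~Niles-Weed.
Approximate independence of permutation mixtures.
arXiv:2408.09341, 2024.

\bibitem[Han et~al.(2025)]{HNSW25}
Y.~Han, J.~Niles-Weed, Y.~Shen, and Y.~Wu.
Besting Good--Turing: Optimality of non-parametric maximum likelihood for
distribution estimation.
arXiv:2509.07355, 2025.

\bibitem[Hao and Orlitsky(2019)]{HO19}
Y.~Hao and A.~Orlitsky.
Doubly-competitive distribution estimation.
In \emph{International Conference on Machine Learning}, 2019.

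\bibitem[Jana et~al.(2023)]{JPTW23}
S.~Jana, Y.~Polyanskiy, A.~Teh, and Y.~Wu.
Empirical Bayes via ERM and Rademacher complexities: the Poisson model.
arXiv:2307.02070, 2023.

\bibitem[Liang and Han(2025)]{LH25}
Y.~Liang and Y.~Han.
Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions.
arXiv:2509.12584, 2025.

\bibitem[Orlitsky and Suresh(2015a)]{OS15a}
A.~Orlitsky and A.~T. Suresh.
Competitive distribution estimation.
arXiv:1503.07940, 2015.

\bibitem[Orlitsky and Suresh(2015b)]{OS15b}
A.~Orlitsky and A.~T. Suresh.
Competitive distribution estimation: Why is Good-Turing good.
In \emph{Advances in Neural Information Processing Systems 28}, pages 2143--2151, 2015.

\bibitem[Valiant and Valiant(2016)]{VV16}
G.~Valiant and P.~Valiant.
Instance optimal learning of discrete distributions.
In \emph{Symposium on Theory of Computing}, 2016.

\end{thebibliography}
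\end{document}
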